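\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\amb}{\mathbb{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\from}{\leftarrow}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\pa}{pa}

\begin{document}

\title[Characteristic Imset Polytopes of Trees]{A Short Proof of the Hyperplane Representation of Interventional Characteristic Imset Polytopes of Trees}
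\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Characteristic imset polytopes turn the search for a best-fitting causal graph into a linear program.
For a tree skeleton with interventions at leaves, Hollering, Johnson and Solus described these polytopes by star, bidirected-edge and forked-tree inequalities, using toric fiber products and iterated Fourier--Motzkin elimination.
We give a short, self-contained proof of their theorem.
M\"obius inversion turns a solution of the inequalities into a partial list of probabilities for parent sets, and a greedy procedure completes the list to a random orientation of the tree.
We also supply nonnegativity constraints that the original list omits, and determine exactly when they are needed.
The same argument describes the polytope of a tree for arbitrary intervention targets.
\end{abstract}

\maketitle

\section{Introduction}

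This paper concerns the linear inequalities that define characteristic imset (CIM) polytopes of trees.
In causal discovery one tries to recover a directed acyclic graph (DAG) $\cg$ from data.
Observational data determine $\cg$ only up to Markov equivalence, and experiments on a sequence of target sets $\ci=(\emptyset,I_1,\dots,I_K)$ split the equivalence classes further \cite{YKU}.
The characteristic imset \cite{HLS} encodes a class as a $0/1$-vector, and the usual scores are affine functions of this vector.
Finding a best class is therefore a linear program over a convex hull of imsets, for which one would like an \emph{H-representation}, that is, a defining system of linear inequalities.

Few such systems are known.
Xi and Yoshida \cite{XY} treated DAGs with a prescribed node order, and Coons, Hollering and Chakrabarty Paul \cite{CHP} recently studied DAGs of bounded in-degree.
When the skeleton is a fixed tree $G$, Linusson, Restadh and Solus \cite{LRS} found the edges of the polytope.
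Hollering, Johnson and Solus \cite{HJS} then introduced the interventional polytope $\CIM_G^\ci$ and obtained the following description.

\begin{theorem}[{\cite[Theorem~1.2]{HJS}}]\label{thm:main}
Let $G$ be a tree with at least three nodes, let $i_1,\dots,i_K$ be distinct leaves of $G$, and put $\ci=(\emptyset,\{i_1\},\dots,\{i_K\})$.
Then $\CIM_G^\ci$ is the solution set of
\begin{itemize}
\item the star inequalities (Definition~\ref{def:star}),
\item the bidirected-edge inequalities (Definition~\ref{def:edge}), and
\item the forked-tree inequalities (Definition~\ref{def:forked}).
\end{itemize}
\end{theorem}

One point in the statement needs care.
We count among the star inequalities those centered at a target, which say that a single coordinate is nonnegative.
They are absent from \cite[Definition~7.3]{HJS}, and without them the solution set can be unbounded (Example~\ref{ex:path}).
Proposition~\ref{prop:white} determines exactly when they can be dropped, so we also prove the statement as printed in every case where it is true.
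(All references to \cite{HJS} are to the arXiv version of April 2024.)
Smaller trees give a point or a segment, and repeating a target only repeats coordinates.

The only earlier proof we know is the one in \cite[Sections~5--7]{HJS}.
It computes the facets for stars, joins stars by toric fiber products along auxiliary interventions, and removes these interventions one at a time by a Fourier--Motzkin elimination with seven cases.
Our proof works on the given tree throughout.
A point of the polytope should be the expected imset of a random orientation.
By M\"obius inversion, its coordinates prescribe the probability of every parent set with at least two elements, and we have to find the probabilities of the smaller sets.
We raise these greedily.
If the process got stuck at an edge, two tight subtrees would block it, one on each side, and their union would violate an inequality.

Several ingredients are familiar.
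Parent-set probabilities are the variables of Jaakkola, Sontag, Globerson and Meila \cite{JSGM}, which Studen\'y and Haws \cite{SH} related to imsets.
M\"obius inversion is applied to stars in \cite{LRS}, and the combinatorial meaning of the functionals below is worked out in \cite[Section~5]{HJS}.
Lemma~\ref{lem:glue} is the classical gluing of consistent marginals along a tree \cite{Vor,WJ}.
Theorem~\ref{thm:complete} is a weighted relative of Hall's theorem \cite{Hall} and of Hakimi's criterion for orientations with bounded in-degrees \cite{Hak}, and combining tight sets is a standard way to prove such results.
Our contribution is to recognize the forked-tree inequalities as this Hall-type condition.
None of these results is assumed below.

Section~\ref{sec:prelim} states the inequalities, in the more general setting of \cite[Theorem~7.6]{HJS}.
Sections~\ref{sec:random} and~\ref{sec:proof} contain the whole proof.
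In Section~\ref{sec:app} we settle the role of the added inequalities and allow arbitrary targets, which answers a question from \cite[Section~9]{HJS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interventional CIM polytopes}
Write $\pa(v)$ for the set of parents of a node $v$ in a DAG $\cg$.
For a nonempty node set $A$, the \emph{characteristic imset} has $c_\cg(A)=1$ if $A\setminus\{v\}\subseteq\pa(v)$ for some $v\in A$, and $c_\cg(A)=0$ otherwise.
Given $\ci=(\emptyset,I_1,\dots,I_K)$, form $\cg^\ci$ by adding, for each $k\geq1$, a new node $z_k$ with an arrow to every element of $I_k$.
Then $\CIM_G^\ci$ is the convex hull of the vectors $c_{\cg^\ci}$, where $\cg$ ranges over the DAGs with skeleton $G$.
If $G$ is a tree, these DAGs are all of its orientations.

For a tree $T$ we write $N(v)$ for the set of neighbors of $v$.
A \emph{leaf} is a node of degree exactly one.
Subtrees are nonempty and connected, and we identify them with their node sets.

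\begin{definition}
A \emph{gluing tree} $(T,I,J)$ consists of a tree $T$ with at least three nodes, a set $I$ of leaves and a set $J$ of nodes of degree two, such that no two nodes of $I\cup J$ are adjacent.
The nodes of $I\cup J$ are \emph{white} and the others are \emph{black}.
An orientation $\ct$ of $T$ is \emph{admissible} if each node of $J$ has exactly one parent.
Let $c_\ct$ be the imset of the DAG obtained from $\ct$ by attaching a new arrow $w'\to w$ at each white node $w$.
The polytope $\CIM_T^{I,J}$ is the convex hull of the vectors $c_\ct$ with $\ct$ admissible.
\end{definition}

The polytope in Theorem~\ref{thm:main} is $\CIM_G^{I,\emptyset}$ with $I=\{i_1,\dots,i_K\}$.
From now on $\pa(v)$ refers to parents within $T$, so it never contains a primed node.

The enlarged DAG still has a tree as skeleton.
Hence $c_\ct(A)$ is independent of $\ct$ unless $A$ consists of a node and at least two of its neighbors.
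It also vanishes if $A$ contains a node of $J$ and both of its neighbors in $T$.
As in \cite{HJS}, we discard these constant coordinates.
Writing $vQ$ for $\{v\}\cup Q$, we are left with
\begin{itemize}
\item $x_{vQ}$, for $v$ black and $Q\subseteq N(v)$ with $|Q|\geq2$, which indicates that $Q\subseteq\pa(v)$;
\item $x_{ww'v}$, for $w$ white and $v\in N(w)$, which indicates that $v\to w$.
\end{itemize}
We work in the affine space $\amb$ with these coordinates and with the equation $x_{jj'i}+x_{jj'k}=1$ for each $j\in J$, where $N(j)=\{i,k\}$.

\subsection{The inequalities}
In every sum involving $x_{vQ}$, the set $Q$ ranges over subsets of $N(v)$ with at least two elements.

\begin{definition}\label{def:star}
The \emph{star inequalities} at a black node $v$ are
\begin{equation}\label{eq:star}
\sum_{Q\supseteq P}(-1)^{|Q\setminus P|}x_{vQ}\geq0\qquad(P\subseteq N(v),\ |P|\geq2).
\end{equation}
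The star inequalities at a white node $w$ are $x_{ww'v}\geq0$ for $v\in N(w)$.
\end{definition}

\begin{definition}\label{def:edge}
For $u\in N(v)$, put
\[
\ind_{v\from u}(x)=\sum_{Q\ni u}(-1)^{|Q|}x_{vQ}\quad\text{if $v$ is black},
\qquad
\ind_{v\from u}(x)=x_{vv'u}\quad\text{if $v$ is white}.
\]
An edge $uv$ of $T$ is \emph{internal} if neither end is a black leaf.
Each internal edge has the \emph{bidirected-edge inequality} $\ind_{v\from u}(x)+\ind_{u\from v}(x)\leq1$.
\end{definition}

\begin{definition}\label{def:forked}
A subtree $U$ of $T$ is \emph{forked} if it contains no black leaf of $T$ and
\begin{enumerate}
\item[(F1)] every black leaf of $U$ has degree at least three in $T$;
\item[(F2)] every white node with a neighbor in $U$ lies in $U$;
\item[(F3)] every white node in $U$ is a leaf of $U$.
\end{enumerate}
For $v$ black and $L\subseteq N(v)$, put
\[
\ind_{v\to L}(x)=\sum_{Q:\,|Q\setminus L|\geq2}(-1)^{|Q|}\bigl(|Q\setminus L|-1\bigr)x_{vQ},
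\qquad
\#_v^L(x)=\sum_{Q\subseteq L}(-1)^{|Q|}x_{vQ}.
\]
The \emph{forked-tree inequality} of a forked subtree $U$ is
\[
\sum_{\substack{v\in U\\ v\text{ black}}}\ind_{v\to N(v)\cap U}(x)
+\sum_{\substack{wv\in E(U)\\ w\text{ white}}}(1-x_{ww'v})
\leq1+\sum_{\substack{v\in U\\ v\text{ black}}}\#_v^{N(v)\cap U}(x).
\]
\end{definition}

In \cite[Definition~7.5]{HJS}, the first sum is restricted to nodes with at least two neighbors outside $U$, and the last to nonleaves of $U$.
The terms for the other nodes are identically zero, so the inequality is the same.

\begin{example}\label{ex:path}
Let $T$ be the path $1-2-3-4$, with $I=\{1\}$ and $J=\emptyset$.
The only forked subtree is $\{3\}$, and the three families are
\[
x_{11'2},\,x_{123},\,x_{234}\geq0;\qquad
x_{11'2}+x_{123}\leq1,\quad x_{123}+x_{234}\leq1;\qquad
x_{234}\leq1.
\]
Only the star inequality at the white node bounds $x_{11'2}$ from below.
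\end{example}

We prove the following form of \cite[Theorem~7.6]{HJS}, whose case $J=\emptyset$ is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
For every gluing tree, $\CIM_T^{I,J}$ is the set of points of $\amb$ that satisfy the star, bidirected-edge and forked-tree inequalities.
\end{theorem}

\section{Random Orientations of Trees}\label{sec:random}

In this section $T$ is any tree, and colors play no role.

\begin{definition}
A \emph{weighting} $y$ assigns a real number $y_v(P)$ to each node $v$ and each set $P\subseteq N(v)$.
Its \emph{loads} are
\[
m_v=\sum_{P}y_v(P),\qquad m_{v\from u}=\sum_{P\ni u}y_v(P),\qquad m_{uv}=m_{v\from u}+m_{u\from v}.
\]
For a subtree $U$, define the weighted Euler characteristic
\[
\chi(U)=\sum_{v\in U}m_v-\sum_{uv\in E(U)}m_{uv}.
\]
We call $y$ \emph{feasible} if $y\geq0$, every edge has $m_{uv}\leq1$, and every subtree has $\chi(U)\leq1$.
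The \emph{law} of a random orientation of $T$ is the weighting $y_v(P)=\Pr(\pa(v)=P)$.
\end{definition}

Collecting the terms of $\chi(U)$ by node gives
\begin{equation}\label{eq:chi}
\chi(U)=\sum_{v\in U}\Bigl(m_v-\sum_{u\in N(v)\cap U}m_{v\from u}\Bigr)
=\sum_{v\in U}\sum_{P}\bigl(1-|P\cap U|\bigr)y_v(P).
\end{equation}
If $U_1$ and $U_2$ are disjoint subtrees joined by an edge $uv$, then
\begin{equation}\label{eq:join}
\chi(U_1\cup U_2)=\chi(U_1)+\chi(U_2)-m_{uv}.
\end{equation}

\begin{lemma}\label{lem:glue}
A nonnegative weighting is the law of a random orientation if and only if $m_v=1$ for every node and $m_{uv}=1$ for every edge.
\end{lemma}

\begin{proof}
A law satisfies these equations because each node has one parent set and each edge has one direction.
Conversely, assume the equations, and order the nodes so that each node after the first has exactly one earlier neighbor.
Draw a set $P_v$ from the distribution $y_v$ at the first node.
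At a later node $v$ with earlier neighbor $u$, draw $P_v$ from $y_v$, conditioned on $u\notin P_v$ if $v\in P_u$ and on $u\in P_v$ otherwise.
By induction $P_u$ has distribution $y_u$.
So the first case has probability $m_{u\from v}=1-m_{v\from u}$, which is the probability of $u\notin P_v$ under $y_v$.
Thus we never condition on a null event, and $P_v$ has distribution $y_v$.
On every edge exactly one of $u\in P_v$ and $v\in P_u$ holds, so the sets $P_v$ are the parent sets of an orientation.
\end{proof}

\begin{theorem}\label{thm:complete}
A nonnegative weighting is feasible if and only if it can be made into the law of a random orientation by raising weights $y_v(P)$ with $|P|\leq1$.
\end{theorem}

\begin{proof}
A law has $m_{uv}=1$ and $\chi(U)=|U|-|E(U)|=1$.
Lowering a weight with $|P|\leq1$ increases no edge load and, by \eqref{eq:chi}, no $\chi(U)$.
This proves the ``if'' part.

Now let $y$ be feasible, and take an edge $uv$.
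Raising $y_v(\{u\})$ increases $m_{uv}$, and it increases $\chi(U)$ for the subtrees that contain $v$ but not $u$.
It changes no other edge load or value of $\chi$.
Raise $y_v(\{u\})$ as far as feasibility allows, and then do the same with $y_u(\{v\})$.
Suppose that $m_{uv}<1$ afterwards.
Then the two increases were stopped by subtrees $U_1$ and $U_2$ with
\[
v\in U_1\not\ni u,\qquad u\in U_2\not\ni v,\qquad\chi(U_1)=\chi(U_2)=1.
\]
They lie on opposite sides of $uv$, so \eqref{eq:join} gives $\chi(U_1\cup U_2)=2-m_{uv}>1$, contrary to feasibility.
Hence $m_{uv}=1$.

Treat every edge in this way.
Each node then has $m_v=\chi(\{v\})\leq1$, and adding $1-m_v$ to $y_v(\emptyset)$ changes no edge load.
The result is a law by Lemma~\ref{lem:glue}.
\end{proof}

\section{From Imsets to Weightings}\label{sec:proof}

\subsection{A change of coordinates}
Fix a gluing tree $(T,I,J)$.
To a point $x\in\amb$ we attach a weighting $y=y(x)$.
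For $v$ black and $|P|\geq2$, let $y_v(P)$ be the left side of \eqref{eq:star}.
For $w$ white, let
\[
y_w(\{v\})=x_{ww'v}\quad(v\in N(w)),\qquad y_w(\emptyset)=1-\sum_{v\in N(w)}x_{ww'v}.
\]
All remaining weights are zero.
Thus $m_w=1$ at every white node, and at a node of $J$ only singletons carry weight.
At a black node, M\"obius inversion gives
\begin{equation}\label{eq:mobius}
x_{vQ}=\sum_{P\supseteq Q}y_v(P).
\end{equation}

\begin{lemma}\label{lem:dictionary}
The bidirected-edge inequality of an internal edge $uv$ is $m_{uv}\leq1$.
The forked-tree inequality of a forked subtree $U$ is $\chi(U)\leq1$.
\end{lemma}

\begin{proof}
Let $v$ be black and $|Q|\geq2$.
The sum of $(-1)^{|Q\setminus P|}$ over all $P\subseteq Q$ is zero, and so is the sum over those $P$ that contain a given $u\in Q$.
Removing the terms with $|P|\leq1$ from these two sums gives the coefficients of $x_{vQ}$ in $m_v$ and $m_{v\from u}$:
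\[
m_v=\sum_Q(-1)^{|Q|}(|Q|-1)\,x_{vQ},\qquad m_{v\from u}=\sum_{Q\ni u}(-1)^{|Q|}x_{vQ}.
\]
So $m_{v\from u}=\ind_{v\from u}(x)$.
This holds at white nodes by definition, and the first claim follows.
Moreover, for $v$ black and $L\subseteq N(v)$,
\[
m_v-\sum_{u\in L}m_{v\from u}=\sum_Q(-1)^{|Q|}\bigl(|Q\setminus L|-1\bigr)x_{vQ}=\ind_{v\to L}(x)-\#_v^L(x).
\]
With $L=N(v)\cap U$, this is the contribution of $v$ to \eqref{eq:chi}.
A white node $w\in U$ has a single neighbor $v$ in $U$ and contributes $1-x_{ww'v}$.
Summing over $U$ proves the second claim.
\end{proof}

\subsection{Forked subtrees suffice}
The conditions (F1)--(F3) are the ones that an extremal violated subtree must satisfy.

\begin{lemma}\label{lem:feasible}
If $x\in\amb$ satisfies the three families of inequalities, then $y(x)$ is feasible.
\end{lemma}

\begin{proof}
The star inequalities make all weights nonnegative, except possibly $y_w(\emptyset)$ for $w\in I$.
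The edge $wv$ at such a leaf is internal, so $y_w(\emptyset)=1-m_{w\from v}\geq1-m_{wv}\geq0$ as well.

Suppose some subtree has $\chi(U)>1$.
Choose one with the fewest black nodes and, subject to that, the most white nodes.
It is not a single white node, which has $\chi=1$, or a single black leaf of $T$, which has $\chi=0$.
We show that $U$ is forked, which contradicts Lemma~\ref{lem:dictionary}.

(F1) Let $v$ be a black leaf of $U$, with neighbor $u\in U$, and suppose $|N(v)|\leq2$.
Only $N(v)$ can carry weight at $v$, so $m_v=m_{v\from u}\leq m_{uv}$.
By \eqref{eq:join}, deleting $v$ does not decrease $\chi$, contrary to the choice of $U$.
It follows also that $U$ contains no black leaf of $T$.

(F2) Suppose a white node $w\notin U$ has a neighbor $v\in U$.
The edge $wv$ is internal, so $m_{wv}\leq1=m_w$.
By \eqref{eq:join}, adding $w$ does not decrease $\chi$, contrary to the choice of $U$.

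(F3) Suppose a white node $w\in U$ has two neighbors in $U$.
Then $U$ is the union of two subtrees that meet only in $w$, each with fewer black nodes than $U$.
Their values of $\chi$ sum to $\chi(U)+m_w>2$, so one of them exceeds $1$, contrary to the choice of $U$.

Thus $\chi(U)\leq1$ for all subtrees.
Finally, if an edge $uv$ is not internal, say because $u$ is a black leaf, then $m_{uv}=m_{v\from u}\leq m_v=\chi(\{v\})\leq1$.
\end{proof}

\subsection{The H-representation}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Let $\ct$ be an admissible orientation.
For $x=c_\ct$, the left side of \eqref{eq:star} is $1$ if $P=\pa(v)$ and $0$ otherwise.
So $y(c_\ct)$ is the law of the deterministic orientation $\ct$, with the weights of sets of size at most one at black nodes replaced by zero.
It is feasible by Theorem~\ref{thm:complete}.
By Lemma~\ref{lem:dictionary}, the inequalities hold at $c_\ct$, and hence on $\CIM_T^{I,J}$.

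Conversely, let $x\in\amb$ satisfy the inequalities.
By Lemma~\ref{lem:feasible} and Theorem~\ref{thm:complete}, some random orientation $\ct$ has a law that is at least $y(x)$ and agrees with it on all sets with two or more elements.
The two also agree at each white node, since both have total weight one there.
In particular $\ct$ is admissible with probability one, and $\Pr(v\to w)=x_{ww'v}$ for $w$ white.
For $v$ black, \eqref{eq:mobius} gives $\Pr(Q\subseteq\pa(v))=x_{vQ}$.
Therefore $x=\mathbb{E}[c_\ct]\in\CIM_T^{I,J}$.
\end{proof}

\begin{example}
In Example~\ref{ex:path}, take $(x_{11'2},x_{123},x_{234})=(\frac12,\frac14,\frac12)$.
The edge loads are $m_{12}=m_{23}=\frac34$ and $m_{34}=\frac12$.
They become $1$ when we raise $y_2(\{1\})$ and $y_2(\{3\})$ to $\frac14$ and $y_4(\{3\})$ to $\frac12$.
After the weights of the empty sets are filled in, Lemma~\ref{lem:glue} produces the uniform distribution on
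\[
1\to2\from3\to4,\qquad 1\from2\from3\to4,\qquad 1\to2\to3\from4,\qquad 1\from2\to3\from4.
\]
Their imsets $(0,1,0)$, $(1,0,0)$, $(0,0,1)$ and $(1,0,1)$ average to $x$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Star inequalities at white nodes}
The system printed in \cite{HJS} is ours without the star inequalities at white nodes.
Call it the \emph{reduced system}.
For $w$ white and $v\in N(w)$, call the pair $(w,v)$ \emph{exposed} if
\begin{enumerate}
\item[(i)] $v$ has degree at most two and no white neighbor other than $w$, and
\item[(ii)] every neighbor of $w$ other than $v$ is a leaf of $T$.
\end{enumerate}
In the setting of Theorem~\ref{thm:main}, this means that $w$ is a target, $v$ has degree two, and the other neighbor of $v$ is not a target.
Without interventions there are no exposed pairs.

\begin{proposition}\label{prop:white}
The reduced system defines $\CIM_T^{I,J}$ in $\amb$ if and only if no pair is exposed.
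\end{proposition}

\begin{proof}
Let $x$ satisfy the reduced system, so that the weights at black nodes are nonnegative.
Let $(w,v)$ be a pair that is not exposed.
If (i) fails, then $v$ and its set $W$ of white neighbors form a forked subtree whose edges are internal.
Hence
\[
1\geq m_v+\sum_{u\in W}(1-m_{uv})\geq m_v+1-m_{wv}\geq1-x_{ww'v}.
\]
If (ii) fails, then $w\in J$ and its other edge $uw$ is internal, so $x_{ww'v}=1-m_{w\from u}\geq1-m_{uw}\geq0$.
In both cases $x_{ww'v}\geq0$, and the ``if'' part follows from Theorem~\ref{thm:general}.

Now let $(w,v)$ be exposed.
If $v$ is a leaf, then $T$ is a path on three nodes with $J=\{w\}$, the reduced system is empty, and $\amb$ is a line.
Otherwise $N(v)=\{w,r\}$ with $r$ black.
Orient the edges at $w$ toward $v$ and all other edges away from $r$.
This orientation $\ct$ is admissible, and $r$ has no parents.
The weighting $y(c_\ct)$ omits the weight $1$ that the law of $\ct$ puts on $\emptyset$ at $r$.
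So by \eqref{eq:chi}, it has $\chi(U)\leq0$ whenever $r\in U$.

Starting from $c_\ct$, lower $x_{ww'v}$ from $0$ to $-1$.
If $w\in J$, also raise the other coordinate at $w$ by $1$, in order to stay in $\amb$; by (ii), that coordinate occurs in no inequality of the reduced system.
The only inequalities that lose slack are those of forked subtrees containing $w$ and $v$, and each loses $1$.
These subtrees contain $r$ by (F1), so their inequalities still hold.
The new point satisfies the reduced system but has a negative coordinate.
\end{proof}

\subsection{Arbitrary intervention targets}
Let $G$ be any tree and $\ci$ any sequence of targets.
Put $Z_v=\{z_k:v\in I_k\}$, and call an edge $uv$ \emph{split} if $Z_u\neq Z_v$.
For a nonempty set $A$ of nodes of $G$ and a set $Z$ of added nodes, we have $c_{\cg^\ci}(A\cup Z)=1$ exactly when some $v\in A$ satisfies $A\setminus\{v\}\subseteq\pa(v)$ and $Z\subseteq Z_v$.
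So every nonconstant coordinate is either the indicator $x_{vQ}$ of $Q\subseteq\pa(v)$, with $|Q|\geq2$, or the indicator $t_{v\from u}$ of the direction $u\to v$ on a split edge.
Every $x_{vQ}$ occurs, and so does at least one direction of each split edge.
We may therefore use $(x,t)$ as coordinates, subject to $t_{v\from u}+t_{u\from v}=1$.

Attach a weighting to $(x,t)$ as follows.
At every node $v$, let $y_v(P)$ be the left side of \eqref{eq:star} when $|P|\geq2$.
For each split edge $uv$, in both directions, put
\[
y_v(\{u\})=t_{v\from u}-\sum_{P\ni u,\ |P|\geq2}y_v(P).
\]
All remaining weights are zero.

\begin{corollary}\label{cor:targets}
For every tree $G$ and every sequence of targets $\ci$, the polytope $\CIM_G^\ci$ is defined by the linear inequalities $y_v(P)\geq0$, $m_{uv}\leq1$ and $\chi(U)\leq1$, where $uv$ ranges over the edges and $U$ over the subtrees of $G$.
\end{corollary}

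\begin{proof}
The weighting attached to the imset of an orientation is its law, with some weights of sets of size at most one replaced by zero.
It is feasible by Theorem~\ref{thm:complete}.
Conversely, given a point with feasible weighting, take the random orientation supplied by that theorem.
By \eqref{eq:mobius}, $\Pr(Q\subseteq\pa(v))=x_{vQ}$.
On a split edge, $\Pr(u\to v)\geq t_{v\from u}$ and $\Pr(v\to u)\geq t_{u\from v}$.
Both sides sum to one, so both are equalities.
The point is thus the expected imset.
\end{proof}

\section{Discussion and Future Work}

The argument uses the absence of cycles in three ways.
Every orientation is a DAG, consistent parent-set distributions can be glued, and two tight subtrees on opposite sides of an edge are joined by that edge alone.
All three can fail for a general skeleton.
A natural next case is a skeleton whose blocks are edges and cycles, where one could ask for a completion theorem that treats a whole block at a time.

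\begin{thebibliography}{99}

\bibitem{CHP}
J.~I. Coons, B.~Hollering, and N.~Chakrabarty Paul.
\newblock Polyhedral geometry of degree-bounded characteristic imset polytopes.
\newblock arXiv:2611.09633, 2026.

\bibitem{Hak}
S.~L. Hakimi.
\newblock On the degrees of the vertices of a directed graph.
\newblock {\em Journal of the Franklin Institute}, 279:290--308, 1965.

\bibitem{Hall}
P.~Hall.
\newblock On representatives of subsets.
\newblock {\em Journal of the London Mathematical Society}, 10:26--30, 1935.

\bibitem{HLS}
R.~Hemmecke, S.~Lindner, and M.~Studen\'y.
\newblock Characteristic imsets for learning Bayesian network structure.
\newblock {\em International Journal of Approximate Reasoning}, 53(9):1336--1349, 2012.

\bibitem{HJS}
B.~Hollering, J.~Johnson, and L.~Solus.
\newblock Hyperplane representations of interventional characteristic imset polytopes.
\newblock arXiv:2404.18500, April 2024.

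\bibitem{JSGM}
T.~Jaakkola, D.~Sontag, A.~Globerson, and M.~Meila.
\newblock Learning Bayesian network structure using LP relaxations.
\newblock In {\em Proceedings of AISTATS}, pages 358--365, 2010.

\bibitem{LRS}
S.~Linusson, P.~Restadh, and L.~Solus.
\newblock On the edges of characteristic imset polytopes.
\newblock arXiv:2209.07579, 2022.

\bibitem{SH}
M.~Studen\'y and D.~C. Haws.
\newblock On polyhedral approximations of polytopes for learning Bayesian networks.
\newblock {\em Journal of Algebraic Statistics}, 4(1):59--92, 2013.

\bibitem{Vor}
N.~N. Vorob'ev.
\newblock Consistent families of measures and their extensions.
\newblock {\em Theory of Probability and Its Applications}, 7(2):147--163, 1962.

\bibitem{WJ}
M.~J. Wainwright and M.~I. Jordan.
\newblock Graphical models, exponential families, and variational inference.
\newblock {\em Foundations and Trends in Machine Learning}, 1(1--2):1--305, 2008.

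\bibitem{XY}
J.~Xi and R.~Yoshida.
\newblock The characteristic imset polytope of Bayesian networks with ordered nodes.
\newblock {\em SIAM Journal on Discrete Mathematics}, 29(2):697--715, 2015.

\bibitem{YKU}
K.~Yang, A.~Katcoff, and C.~Uhler.
\newblock Characterizing and learning equivalence classes of causal DAGs under interventions.
\newblock In {\em International Conference on Machine Learning}, pages 5541--5550, 2018.

\end{thebibliography}

\end{document}
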